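\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Maximal efficiency of the first Dirichlet eigenfunction:\\ balls in high dimension and regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Van den Berg, Della Pietra, di Blasio and Gavitone conjectured that the efficiency, or mean to max ratio, $E(\Omega)$ of the first Dirichlet eigenfunction is maximised among convex planar sets by the disc, and that it increases along the regular polygons. We prove that (i) among convex sets in $\R^m$ the ball is a maximiser up to a factor $e^{O(m^{1/3})}$, so that $(\sup E)^{1/m}\to(2/e)^{1/2}$, (ii) $E(\Omega)\le(2/e)^{m/2}$ for every bounded convex set in every dimension, (iii) the conjecture on regular polygons is true, (iv) the conjecture on the disc is true for sets with rotational symmetry of order at least four. The main tool for (i) and (ii) is a sharp entropy inequality for the Dirichlet heat kernel of a convex set.
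\end{abstract}

\section{Introduction\label{sec1}}

Let $\Omega\subset\R^m$ be non-empty, open, bounded and connected, with measure $|\Omega|$. We write $\lambda(\Omega)$ for its first Dirichlet eigenvalue, and $u_\Omega\in H_0^1(\Omega)$ for the positive eigenfunction with $\|u_\Omega\|_2=1$. The \textit{efficiency} of $\Omega$ is the scale invariant quantity
\begin{equation*}
E(\Omega)=\frac{\|u_\Omega\|_1}{|\Omega|\,\|u_\Omega\|_\infty}.
\end{equation*}
We are concerned with
\begin{equation*}
\mathcal E_m=\sup\{E(\Omega):\Omega\subset\R^m\text{ open, bounded and convex}\}.
\end{equation*}
Throughout, $B_m$ is a ball in $\R^m$, $P_n$ is a regular $n$-gon, and $j_\nu$ is the first positive zero of the Bessel function $J_\nu$.

Payne and Stakgold \cite{PS} proved in 1973 that $\mathcal E_m\le2/\pi$, which is the efficiency of an interval. Without convexity the supremum is $1$ in every dimension $m\ge2$ (see \cite{BBK}). Van den Berg, Della Pietra, di Blasio and Gavitone \cite{BDDG} showed that the infimum over convex sets is $0$, and computed
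\begin{equation}\label{e1}
E(P_3)=\frac{2}{\pi\sqrt3},\qquad E(P_4)=\frac4{\pi^2},\qquad E(B_2)=\frac{2J_1(j_0)}{j_0}=0.4317\ldots.
\end{equation}
On this evidence they made two conjectures: that $\mathcal E_2=E(B_2)$, and that $n\mapsto E(P_n)$ is increasing.

Recently Della Pietra \cite{DP1} proved that $\mathcal E_2$ is attained and is strictly less than $2/\pi$, and he obtained an explicit gap in \cite{DP2}. The refinement of the Payne--Stakgold bound given in \cite{DP1} for general $m$ degenerates for elongated sets, and the extension of the planar result to $m\ge3$ is listed there as an open problem.

Our first result determines $\mathcal E_m$ up to a subexponential factor.

\begin{theorem}\label{the1}
Let $\Omega\subset\R^m$ be open, bounded and convex, and let $b=\int_\Omega x\,u_\Omega(x)^2dx$. Then
\begin{equation}\label{e2}
\log u_\Omega(b)-\int_\Omega u_\Omega^2\log u_\Omega\ge\frac m2\log\frac e2.
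\end{equation}
Consequently
\begin{equation}\label{e3}
|\Omega|\,\|u_\Omega\|_\infty^2\ge\Big(\frac e2\Big)^m,\qquad\text{and}\qquad E(\Omega)\le\Big(\frac2e\Big)^{m/2}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor1}
There is an absolute constant $C$ such that for all $m$,
\begin{equation}\label{e4}
E(B_m)\le\mathcal E_m\le e^{Cm^{1/3}}E(B_m).
\end{equation}
Moreover
\begin{equation*}
\lim_{m\to\infty}\mathcal E_m^{1/m}=\lim_{m\to\infty}E(B_m)^{1/m}=\Big(\frac2e\Big)^{1/2}.
\end{equation*}
In particular, $e/2$ cannot be replaced by a larger absolute constant in any of the inequalities of Theorem \ref{the1}.
\end{corollary}

So the $m$-dimensional form of the first conjecture holds to leading exponential order. Since $(2/e)^{3/2}<2/\pi$, we also find that $\mathcal E_m<2/\pi$ for all $m\ge3$. The cube, with efficiency $(2/\pi)^m$, is exponentially far from optimal.

We deduce Theorem \ref{the1} from a lower bound for the Dirichlet heat kernel $p_\Omega(x,y;t)$ of $\partial_t-\Delta$.

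\begin{theorem}\label{the2}
Let $\Omega\subset\R^m$ be open and convex, and let $T>0$. Let $\phi\in H_0^1(\Omega)$ be non-negative with $\|\phi\|_2=1$, and suppose that $\phi(x)e^{|x|^2/(4T)}$ is log-concave. If $b=\int_\Omega x\,\phi(x)^2dx$, then
\begin{equation}\label{e5}
\int_\Omega\phi(x)^2\log\frac{p_\Omega(b,x;T)}{\phi(x)^2}\,dx\ge\frac m2\log\frac e2-T\int_\Omega|\nabla\phi|^2.
\end{equation}
Equality holds if $\Omega=\R^m$ and $\phi^2$ is a Gaussian density with covariance $T\,\Id$.
\end{theorem}

The difficulty in reaching the sharp rate is that it is not peculiar to balls. Efficiency is multiplicative under Cartesian products, so a product of high-dimensional balls with arbitrary radii has the same rate. A proof must therefore lose nothing on many unrelated time scales at once, for a set which need not be a product. We separate these scales pointwise, by truncating the spectrum of a matrix field $\tau$ attached to $\phi^2$. This field is Fathi's Stein kernel \cite{F}, built from the moment measures of Cordero-Erausquin and Klartag \cite{CEK}. The errors caused by the truncation add up to a quadratic form in a symmetric tensor of third derivatives, and Lemma \ref{lem3} shows that this form has the favourable sign. For other uses of the differential structure of moment measures see \cite{K} and \cite{CK}.

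In the plane we prove the second conjecture, and a case of the first.

\begin{theorem}\label{the3}
\begin{enumerate}
\item[\textup{(i)}] $E(P_n)<E(P_{n+1})$ for all $n\ge3$.
\item[\textup{(ii)}] If $\Omega\subset\R^2$ is open, bounded, convex, and invariant under a rotation of order $n\ge4$, then $E(\Omega)\le E(B_2)$, with equality only if $\Omega$ is a disc.
\end{enumerate}
\end{theorem}

The proof uses conformal transplantation, as in P\'olya and Szeg\H{o} \cite{PSz}. The Schwarz--Christoffel map was used in \cite{BGMR} to expand $\lambda(P_n)$ in powers of $1/n$, and the monotonicity of $|P_n|\lambda(P_n)$ was proved in \cite{DGP}. We do not prove that $\mathcal E_m=E(B_m)$ for any fixed $m\ge2$. In particular, the first conjecture remains open for general planar convex sets.

In Section \ref{sec2} we derive Theorem \ref{the1} and Corollary \ref{cor1} from Theorem \ref{the2}, which is proved in Section \ref{sec3}. Section \ref{sec4} contains the proof of Theorem \ref{the3}, and can be read independently.

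\section{Proofs of Theorem \ref{the1} and Corollary \ref{cor1}\label{sec2}}

\noindent{\it Proof of Theorem \textup{\ref{the1}}.}
Write $u=u_\Omega$ and $\lambda=\lambda(\Omega)$. By \cite{BL}, $u$ is log-concave. Hence Theorem \ref{the2} applies to $\phi_T=c_Tue^{-|x|^2/(4T)}$, where $c_T>0$ is chosen so that $\|\phi_T\|_2=1$. Let $b_T$ be the barycentre of $\phi_T^2$. The equation for $u$ gives
\begin{equation*}
\int_\Omega|\nabla\phi_T|^2-\lambda=\int_\Omega u^2\Big|\nabla\frac{\phi_T}{u}\Big|^2=\frac1{4T^2}\int_\Omega|x|^2\phi_T^2=O(T^{-2}).
\end{equation*}
By Jensen's inequality and \eqref{e5},
\begin{align*}
\log u(b_T)-\lambda T&=\log\int_\Omega p_\Omega(b_T,x;T)u(x)\,dx\\
&\ge\int_\Omega\phi_T^2\log\frac{p_\Omega(b_T,\cdot\,;T)\,u}{\phi_T^2}\\
&\ge\int_\Omega\phi_T^2\log u+\frac m2\log\frac e2-\lambda T-O(T^{-1}).
\end{align*}
As $T\to\infty$ we have $\phi_T/u\to1$ uniformly on $\Omega$, and $b_T\to b\in\Omega$. This proves \eqref{e2}.

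Jensen's inequality also gives $\int_\Omega u^2\log u^2\ge-\log|\Omega|$, and the first inequality in \eqref{e3} follows. The second follows from the first, since $\|u\|_1\le|\Omega|^{1/2}$.
\hspace*{\fill}$\square$

\vspace{5mm}

\noindent{\it Proof of Corollary \textup{\ref{cor1}}.}
Let $\nu=(m-2)/2$. The first eigenfunction of the unit ball, normalised to have maximum $1$, is $\Gamma(\nu+1)(2/(j_\nu|x|))^\nu J_\nu(j_\nu|x|)$. Integrating it, we find
\begin{equation*}
E(B_m)=\Gamma(\nu+2)\Big(\frac2{j_\nu}\Big)^{\nu+1}|J_\nu'(j_\nu)|.
\end{equation*}
By Section 9.5 in \cite{AS}, $j_\nu=\nu+a\nu^{1/3}+O(\nu^{-1/3})$ with $a=1.8557\ldots$, and $\nu^{2/3}|J_\nu'(j_\nu)|$ tends to a positive constant. Stirling's formula now gives
\begin{equation*}
\log E(B_m)=-\frac m2\log\frac e2-a\Big(\frac m2\Big)^{1/3}+O(\log m).
\end{equation*}
Together with \eqref{e3} this yields \eqref{e4} and the two limits. Each inequality in Theorem \ref{the1} implies the next one with the same constant, and the last assertion follows.
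\hspace*{\fill}$\square$

\section{Proof of Theorem \ref{the2}\label{sec3}}

We begin with three lemmas. In all of them $d\mu=e^{-U}dx$ is a probability measure on $\R^m$ such that
\begin{equation}\label{e6}
U\in C^\infty(\R^m),\qquad T^{-1}\Id\le D^2U\le L\,\Id,\qquad\int x\,d\mu=0,
\end{equation}
for some $L<\infty$. Its entropy and Fisher information are
\begin{equation*}
h(\mu)=\int U\,d\mu,\qquad I(\mu)=\int|\nabla U|^2d\mu.
\end{equation*}

Call a field $A$ of symmetric $m\times m$ matrices \textit{admissible} if it is bounded and locally Lipschitz, and its gradient grows at most linearly. For such a field put
\begin{equation*}
(\delta A)_i=\sum_j(A_{ij}\partial_jU-\partial_jA_{ij}).
\end{equation*}
Since $\mu$ has Gaussian tails, integration by parts gives
\begin{equation}\label{e7}
\int\delta A\cdot\xi\,d\mu=\int\tr(A\,D\xi)\,d\mu
\end{equation}
for every locally Lipschitz vector field $\xi$ whose gradient grows at most polynomially. If $A$ and $B$ are admissible, then
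\begin{equation}\label{e8}
\int\delta A\cdot\delta B\,d\mu=\int\Big(\tr(D^2U\,AB)+\sum_{i,j,k}\partial_kA_{ij}\,\partial_jB_{ik}\Big)d\mu.
\end{equation}
For mollifications of $A$ and $B$ this follows from $\partial_k\delta A=\delta(\partial_kA)+A\nabla\partial_kU$ and two integrations by parts. The general case follows by dominated convergence.

We recall two facts on optimal transport. Let $e^{-P}$ and $e^{-Q}$ be log-concave probability densities on $\R^m$. By \cite{Br} there is a unique gradient of a convex function, the Brenier map, which pushes $e^{-P}dx$ forward to $e^{-Q}dx$. If $D^2P\le\alpha\,\Id$ and $D^2Q\ge\alpha'\Id$ with $\alpha'>0$, then this map is Lipschitz with constant $(\alpha/\alpha')^{1/2}$. This is Caffarelli's contraction theorem (\cite{C2}, see also \cite{CP}). By mollification, the Hessian bounds may be understood in the sense of distributions.

The first lemma is a logarithmic Sobolev inequality with a matrix weight. Its proof is that of Cordero-Erausquin \cite{CE}, with the weight inserted as in Serre \cite{Se}.

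\begin{lemma}\label{lem1}
If $A$ is admissible and uniformly positive definite, then
\begin{equation*}
h(\mu)\ge\frac m2\log(2\pi e)+\int\log\det A\,d\mu-\frac12\int|\delta A|^2d\mu+\frac m2.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\nabla\Phi$ be the Brenier map from $\mu$ to the standard Gaussian measure. It is bi-Lipschitz by the contraction theorem, and $e^{-U}=(2\pi)^{-m/2}e^{-|\nabla\Phi|^2/2}\det D^2\Phi$ almost everywhere. Since $\int|\nabla\Phi|^2d\mu=m$,
\begin{equation*}
\int\log\det D^2\Phi\,d\mu=\frac m2\log(2\pi e)-h(\mu).
\end{equation*}
The eigenvalues of $AD^2\Phi$ are positive, so $\log\det(AD^2\Phi)\le\tr(AD^2\Phi)-m$. By \eqref{e7},
\begin{equation*}
\int\log\det(AD^2\Phi)\,d\mu\le\int\delta A\cdot\nabla\Phi\,d\mu-m\le\frac12\int|\delta A|^2d\mu-\frac m2.
\end{equation*}
The lemma follows from the last two displays.
\end{proof}

Next we construct the Stein kernel. The existence of the moment map is due to \cite{CEK}, and identity \eqref{e9} to \cite{F}. Hessian bounds of the kind below appear in \cite{K} and \cite{LSX}. We include a proof of the precise version that we need.

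\begin{lemma}\label{lem2}
There exists $\psi\in C^3(\R^m)$ with $T^{-1}\Id\le D^2\psi\le L\,\Id$ such that $\tau=(D^2\psi)^{-1}$ is admissible, and
\begin{equation}\label{e9}
\delta\tau(x)=x.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of $\varphi\in C^1(\R^m)$ with $\varphi(0)=0$, $\nabla\varphi(0)=0$, and $L^{-1}\Id\le D^2\varphi\le T\,\Id$ in the sense of distributions. It is convex, and compact in $C^1_{\rm loc}$. For $\varphi\in\mathcal K$ let $\nu_\varphi$ be the probability measure proportional to $e^{-\varphi}dy$, and let $\nabla\Phi$ be the Brenier map from $\nu_\varphi$ to $\mu$. Applying the contraction theorem to this map and to its inverse, we obtain $L^{-1}\Id\le D^2\Phi\le T\,\Id$. So if $y_*$ is the minimum point of $\Phi$, then
\begin{equation*}
\mathcal T\varphi:=\Phi(\cdot+y_*)-\Phi(y_*)\in\mathcal K.
\end{equation*}
The point $y_*$ is bounded uniformly in $\varphi$, because $\int|y-y_*|^2d\nu_\varphi\le L^2\int|x|^2d\mu$. Compactness and uniqueness of the Brenier map then show that $\mathcal T$ is continuous. By the Schauder--Tychonoff theorem it has a fixed point $\varphi$. For this $\varphi$ we have $\int\nabla\varphi(y-y_*)\,d\nu_\varphi=\int x\,d\mu=0$, and also $\int\nabla\varphi\,d\nu_\varphi=0$. Hence
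\begin{equation*}
0=\int\big(\nabla\varphi(y)-\nabla\varphi(y-y_*)\big)\cdot y_*\,d\nu_\varphi\ge L^{-1}|y_*|^2.
\end{equation*}
Thus $y_*=0$, and $\nabla\varphi$ pushes $\nu_\varphi$ forward to $\mu$.

Since $\nabla\varphi$ is bi-Lipschitz, $\varphi$ is an Alexandrov solution of
\begin{equation*}
\det D^2\varphi=e^G,\qquad G=U(\nabla\varphi)-\varphi+\text{const}.
\end{equation*}
Here $G$ is bounded, and $\nabla G=D^2\varphi\,\nabla U(\nabla\varphi)-\nabla\varphi=O(1+|y|)$. Given $y_0$, put $r=(1+|y_0|)^{-1}$ and
\begin{equation*}
\tilde\varphi(z)=r^{-2}\big(\varphi(y_0+rz)-\varphi(y_0)-r\nabla\varphi(y_0)\cdot z\big),\qquad\tilde G(z)=G(y_0+rz).
\end{equation*}
The following bounds hold on fixed balls in $z$, uniformly in $y_0$. The function $\tilde G$ is Lipschitz, so Caffarelli's interior estimate \cite{C1} bounds $\tilde\varphi$ in $C^{2,1/2}$. The formula for $\nabla G$ then bounds $\tilde G$ in $C^{1,1/2}$, and the Schauder estimates bound $\tilde\varphi$ in $C^{3,1/2}$. Therefore $\varphi\in C^3$ and $D^3\varphi=O(1+|y|)$.

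Let $\psi$ be the Legendre transform of $\varphi$. It has the stated Hessian bounds, and $\tau=D^2\varphi\circ(\nabla\varphi)^{-1}$ is admissible. For a smooth vector field $\xi$ with compact support, integration by parts in $y$ gives
\begin{equation*}
\int x\cdot\xi\,d\mu=\int\nabla\varphi\cdot\xi(\nabla\varphi)\,d\nu_\varphi=\int\tr\big(D^2\varphi\,D\xi(\nabla\varphi)\big)d\nu_\varphi=\int\tr(\tau D\xi)\,d\mu.
\end{equation*}
By \eqref{e7} this is \eqref{e9}.
\end{proof}

The eigenvalues of $\tau$ lie in $[L^{-1},T]$. If $F$ is Lipschitz on this interval, then $A\mapsto F(A)$ is Lipschitz in the Hilbert--Schmidt norm, and so $F(\tau)$ is admissible. We use in particular
\begin{equation*}
\Theta_t(a)=\max\{1-a/t,\,0\},\qquad t>0.
\end{equation*}
The next lemma is the main step. It is an equality when $\mu$ is Gaussian.

\begin{lemma}\label{lem3}
We have
\begin{equation}\label{e10}
\int_0^T\!\!\int|\delta\Theta_t(\tau)|^2d\mu\,dt\le TI(\mu)+4h(\mu)-2m\log(2\pi eT)-\frac1T\int|x|^2d\mu.
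\end{equation}
\end{lemma}

\begin{proof}
For Lipschitz functions $F,G$ on $[L^{-1},T]$ put
\begin{equation*}
\langle F,G\rangle=\int\delta F(\tau)\cdot\delta G(\tau)\,d\mu.
\end{equation*}
Let $\iota(a)=a$, $\sigma(a)=a^{1/2}$ and $\ell(a)=\log(T/a)$. We claim that
\begin{equation}\label{e11}
\mathcal D:=\int_0^T\big(\langle\Theta_t,\Theta_t\rangle-\langle1,1\rangle\big)dt+2\langle\sigma,\sigma\rangle-2\langle\iota,1\rangle+2\langle\iota,\ell\rangle+\frac1T\langle\iota,\iota\rangle\le0.
\end{equation}
This implies the lemma. Indeed, $\langle1,1\rangle=I(\mu)$, and by \eqref{e7} and \eqref{e9},
\begin{equation*}
\langle\iota,1\rangle=m,\qquad\langle\iota,\ell\rangle=m\log T-\int\log\det\tau\,d\mu,\qquad\langle\iota,\iota\rangle=\int|x|^2d\mu.
\end{equation*}
Lemma \ref{lem1} with $A=\tau^{1/2}$ gives
\begin{equation*}
2\int\log\det\tau\,d\mu-2\langle\sigma,\sigma\rangle+2m\le4h(\mu)-2m\log(2\pi e),
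\end{equation*}
and substitution in \eqref{e11} yields \eqref{e10}.

To prove \eqref{e11}, fix a point $x$ and orthonormal coordinates in which $\tau(x)$ is diagonal, with entries $\tau_1,\dots,\tau_m$. At this point $\partial_k\tau_{ij}=-\tau_i\tau_j\psi_{ijk}$, where $\psi_{ijk}=\partial_i\partial_j\partial_k\psi$. Write $F[a,b]=(F(b)-F(a))/(b-a)$ and $F[a,a]=F'(a)$. If $F$ is $C^1$ near the eigenvalues of $\tau(x)$, then the Daleckii--Krein formula (Theorem V.3.3 in \cite{Bh}) gives
\begin{equation*}
\partial_kF(\tau)_{ij}=-F[\tau_i,\tau_j]\,\tau_i\tau_j\psi_{ijk}.
\end{equation*}
The integrand on the right of \eqref{e8} does not depend on the choice of orthonormal coordinates. Hence
\begin{equation}\label{e12}
\langle F,G\rangle=\int\Big(\tr\big(D^2U\,(FG)(\tau)\big)+\sum_{i,j,k}\tau_i\,F[\tau_i,\tau_j]\,G[\tau_i,\tau_k]\,w_{ijk}\Big)d\mu,
\end{equation}
where the weights
\begin{equation*}
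w_{ijk}=\tau_i\tau_j\tau_k\psi_{ijk}^2
\end{equation*}
are non-negative and symmetric in $i,j,k$. By Fubini's theorem, for almost every $t$ the set of $x$ at which $t$ is an eigenvalue of $\tau(x)$ is null. So \eqref{e12} also holds for $F=G=\Theta_t$, for almost every $t$.

Attach to the pair $F,G$ the symmetric kernel $K(a,b)=\frac12(F(a)G(b)+F(b)G(a))$. The first term in \eqref{e12} depends only on $K(a,a)$. In the second we may replace $F[a,b]G[a,c]$ by its symmetrisation in $b$ and $c$, which for distinct $a,b,c$ equals
\begin{equation*}
\frac{K(b,c)-K(a,b)-K(a,c)+K(a,a)}{(b-a)(c-a)}.
\end{equation*}
Both expressions are linear in $K$. For $a\le b\le T$,
\begin{equation*}
\int_0^T\big(\Theta_t(a)\Theta_t(b)-1\big)dt=a-b-(a+b)\log\frac Tb-\frac{ab}T.
\end{equation*}
The other four terms of $\mathcal D$ contribute
\begin{equation*}
2(ab)^{1/2}-(a+b)+a\log\frac Tb+b\log\frac Ta+\frac{ab}T.
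\end{equation*}
Hence the symmetric kernel attached to $\mathcal D$ is given, for $a\le b$, by
\begin{equation}\label{e13}
N(a,b)=b\log\frac ba-2b+2(ab)^{1/2}=2b\,(s-1+e^{-s}),\qquad s=\frac12\log\frac ba.
\end{equation}
Since $N(a,a)=0$, all terms containing $D^2U$ cancel. We are left with
\begin{equation*}
\mathcal D=\int\sum_{i,j,k}R(\tau_i,\tau_j,\tau_k)\,w_{ijk}\,d\mu,
\end{equation*}
where, for distinct $a,b,c$,
\begin{equation*}
R(a,b,c)=a\,\frac{N(b,c)-N(a,b)-N(a,c)}{(b-a)(c-a)}.
\end{equation*}
At coinciding arguments $R$ is defined by the divided differences in \eqref{e12}. It is continuous on $[L^{-1},T]^3$, because $\int_0^T\Theta_t[a,b]\Theta_t[a,c]\,dt$ is continuous by dominated convergence, and the other functions involved are smooth.

As $w_{ijk}$ is symmetric and $R$ is symmetric in its last two arguments, it suffices to show that
\begin{equation*}
\Sigma:=R(a,b,c)+R(b,c,a)+R(c,a,b)\le0\qquad\text{for }a<b<c.
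\end{equation*}
Put
\begin{equation*}
p=\frac a{(b-a)(c-a)}>0,\qquad q=\frac c{(c-a)(c-b)}>0.
\end{equation*}
Then $b/((b-a)(c-b))=p+q$, and collecting terms gives
\begin{equation*}
\Sigma=2p\big(N(b,c)-N(a,c)\big)+2q\big(N(a,b)-N(a,c)\big).
\end{equation*}
The function $s\mapsto s-1+e^{-s}$ is non-negative and increasing on $[0,\infty)$. So by \eqref{e13}, $N(a,b)$ increases when the interval $[a,b]$ is enlarged. Both brackets are therefore non-positive, which proves \eqref{e11}.
\end{proof}

\noindent{\it Proof of Theorem \textup{\ref{the2}}.}
The hypotheses are invariant under translation, so we may assume that $b=0$.

Let $V\ge0$ be smooth and convex on $\R^m$, with bounded derivatives of every positive order, and let $p_V$ be the heat kernel of $-\Delta+V$. By the Feynman--Kac formula \cite{Si},
\begin{equation}\label{e14}
p_V(0,x;t)=(4\pi t)^{-m/2}e^{-|x|^2/(4t)-\chi(x,t)},
\end{equation}
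where
\begin{equation*}
e^{-\chi(x,t)}=\mathbb E\exp\Big(-t\int_0^1V\big(sx+t^{1/2}Z(s)\big)ds\Big).
\end{equation*}
Here $Z$ is the bridge from $0$ to $0$ on $[0,1]$ of Brownian motion with generator $\Delta$. The function $\chi(\cdot,t)$ is convex, by Pr\'ekopa's theorem applied to Riemann sums (see \cite{BL}). For $t$ in a bounded interval, Jensen's inequality and differentiation under the expectation give
\begin{equation}\label{e15}
0\le\chi\le Ct(1+|x|),\qquad|\nabla\chi|+|D^2\chi|\le Ct.
\end{equation}
The heat equation for $p_V$ becomes
\begin{equation*}
\partial_t\chi=\Delta\chi-t^{-1}x\cdot\nabla\chi-|\nabla\chi|^2+V.
\end{equation*}

Suppose first that $\mu$ satisfies \eqref{e6}. By \eqref{e15} we may differentiate $\int\chi\,d\mu$ under the integral sign. We use \eqref{e7} and \eqref{e9}, then $\Id-\tau/t\le\Theta_t(\tau)$ together with $D^2\chi\ge0$, and then \eqref{e7} again. This gives
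\begin{align*}
\frac d{dt}\int\chi\,d\mu&=\int\Big(\tr\big((\Id-\tau/t)D^2\chi\big)-|\nabla\chi|^2+V\Big)d\mu\\
&\le\int\big(\delta\Theta_t(\tau)\cdot\nabla\chi-|\nabla\chi|^2+V\big)d\mu\\
&\le\frac14\int|\delta\Theta_t(\tau)|^2d\mu+\int V\,d\mu.
\end{align*}
Integrating over $(0,T)$, and using Lemma \ref{lem3} and \eqref{e14}, we obtain
\begin{equation}\label{e16}
\int\log p_V(0,x;T)\,d\mu+h(\mu)\ge\frac m2\log\frac e2-T\Big(\frac14I(\mu)+\int V\,d\mu\Big).
\end{equation}

Now extend $\phi$ by zero, and let $\mu_\eps=e^{-U_\eps}dx$ be the convolution of $\phi^2dx$ with the centred Gaussian measure of covariance $\eps\,\Id$. Then $D^2U_\eps\ge(T+\eps)^{-1}\Id$ by Theorem 4.3 in \cite{BL}. Also $D^2U_\eps\le\eps^{-1}\Id$, because $e^{|x|^2/(2\eps)-U_\eps}$ is the Laplace transform of a positive measure. Thus \eqref{e16} holds for $\mu_\eps$, with $T+\eps$ in place of $T$.

By convexity of the Fisher information, $I(\mu_\eps)\le4\int|\nabla\phi|^2$. Entropy is upper semicontinuous under weak convergence with convergence of second moments, so $\limsup_{\eps\downarrow0}h(\mu_\eps)\le-\int\phi^2\log\phi^2$. The other terms converge by \eqref{e14} and \eqref{e15}. Hence
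\begin{equation}\label{e17}
\int\phi^2\log\frac{p_V(0,\cdot\,;T)}{\phi^2}\ge\frac m2\log\frac e2-T\int\big(|\nabla\phi|^2+V\phi^2\big).
\end{equation}

Both sides of \eqref{e17} are continuous under uniform convergence of $V$. By mollification, \eqref{e17} therefore holds for $V=k\,\mathrm{dist}(\cdot,\Omega)$ with $k>0$, and then $V\phi^2=0$. A Brownian path which hits $\partial\Omega$ almost surely crosses a supporting hyperplane at once. So for $x\in\Omega$ the kernel $p_V(0,x;T)$ decreases to $p_\Omega(0,x;T)$ as $k\to\infty$. Monotone convergence gives \eqref{e5}.

In the Gaussian case both sides of \eqref{e5} equal $\frac m2\log\frac e2-\frac m4$.
\hspace*{\fill}$\square$

\section{Proof of Theorem \ref{the3}\label{sec4}}

In this section $j=j_0$, so that $j^2<5.784$. Let $\Omega\subset\R^2$ be open, bounded, convex, and invariant under rotation by $2\pi/n$ about the origin, where $n\ge4$. After a homothety there is a conformal map $f$ from the unit disc $\mathbb D$ onto $\Omega$ with $f(0)=0$ and $f'(0)=1$. By symmetry,
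\begin{equation*}
f'(z)=1+\sum_{k\ge1}a_kz^{nk}.
\end{equation*}
We put
\begin{equation*}
S_p=\sum_{k\ge1}\frac{|a_k|^2}{(nk+1)^p},\qquad p=1,2,3,
\end{equation*}
so that $|\Omega|=\pi(1+S_1)$.

By convexity, $1+zf''/f'$ has positive real part. By Carath\'eodory's lemma it equals $1+2\sum_kc_kz^{nk}$ with $|c_k|\le1$. Hence $f'=\exp\big(\frac2n\sum_kc_kz^{nk}/k\big)$, and
\begin{equation}\label{e18}
|a_k|\le a_k(n):=\frac2n\prod_{i=1}^{k-1}\frac{i+2/n}{i+1}.
\end{equation}
The $a_k(n)$ are the coefficients of $(1-z^n)^{-2/n}$, which is $f'$ when $\Omega=P_n$.

\begin{lemma}\label{lem4}
Let $\theta=j^2/(2n-j^2/4)$, and
\begin{equation*}
X=j^2\bigg(\frac{S_2}4+\frac{(2+\theta)S_3}4+\theta\Big(\frac{(n+1)S_1S_3}{32n}\Big)^{1/2}\bigg).
\end{equation*}
Then
\begin{equation}\label{e19}
(1+S_1)(1-X)\le\frac{E(B_2)}{E(\Omega)}\le1+S_1.
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=|f'|^2$, $v=u_\Omega\circ f\in H_0^1(\mathbb D)$, and $\lambda=\lambda(\Omega)=\omega^2$ with $\omega>0$. Then $-\Delta v=\lambda\rho v$. We write $z=e^{-t+i\vartheta}$. A bar denotes the mean over $\vartheta$, and $\tilde\rho=\rho-\bar\rho$, $\tilde v=v-\bar v$. Integrals in $t$ are over $(0,\infty)$. Note that
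\begin{equation}\label{e20}
\bar\rho-1=\overline{|f'-1|^2}=\sum_{k\ge1}|a_k|^2e^{-2nkt}\ge0.
\end{equation}

The test function $J_0(j|z|)$ and \eqref{e20} give the P\'olya--Szeg\H{o} bound $\lambda\le j^2$. Chiti's inequality \cite{Ch}, in the form stated in \cite{BDDG}, reads $E(\Omega)\ge E(B_2)\,\pi j^2/(\lambda|\Omega|)$. These two facts give the upper bound in \eqref{e19}.

For the lower bound, average the equation for $v$ over $\vartheta$:
\begin{equation*}
-\bar v''=\lambda e^{-2t}\,\overline{\rho v}=\lambda e^{-2t}(\bar v+F),\qquad F=(\bar\rho-1)\bar v+\overline{\tilde\rho\tilde v}.
\end{equation*}
So $\bar v$ is concave and vanishes at $t=0$. Hence
\begin{equation}\label{e21}
0\le\bar v(t)\le\beta t,\qquad\beta:=\bar v'(0)=\frac\lambda{2\pi}\|u_\Omega\|_1.
\end{equation}
Let $M=u_\Omega(0)$ and $\gamma=MjJ_1(j)/\beta$. Since $M\le\|u_\Omega\|_\infty$, \eqref{e1} gives
\begin{equation*}
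\frac{E(B_2)}{E(\Omega)}\ge(1+S_1)\frac{\gamma\lambda}{j^2}.
\end{equation*}
It remains to show that $1-\gamma\lambda/j^2\le X$.

Let $\zeta$ and $\eta$ be the solutions of $y''+\lambda e^{-2t}y=0$ with $\zeta(0)=\eta'(0)=1$ and $\zeta'(0)=\eta(0)=0$. The quantity $y'^2+\lambda e^{-2t}y^2$ is non-increasing, so $|\zeta|\le e^t$, $|\zeta'|\le\omega$, $|\eta'|\le1$ and $|\eta|\le t$. Moreover $\zeta\le1$. Indeed, $\zeta$ is concave while it is positive, and it has at most one zero, by Sturm comparison with the positive solution $J_0(\omega e^{-t})$.

The function $\bar v-MJ_0(\omega e^{-t})$ and its derivative are $O(e^{-2t})$ as $t\to\infty$. Green's formula for this function against $\zeta$ and against $\eta$ gives
\begin{equation*}
\beta-M\omega J_1(\omega)=\lambda\int e^{-2t}F\zeta\,dt,\qquad MJ_0(\omega)=\lambda\int e^{-2t}F\eta\,dt.
\end{equation*}
On $(0,j]$ the function $xJ_1(x)$ increases and $J_1(x)/x$ decreases. Hence
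\begin{equation*}
\omega J_1(\omega)\le jJ_1(j),\qquad J_0(\omega)=\int_\omega^jJ_1(x)\,dx\ge\frac{jJ_1(j)}2\Big(1-\frac\lambda{j^2}\Big).
\end{equation*}
Writing $1-\gamma\lambda/j^2=(1-\gamma)+\gamma(1-\lambda/j^2)$, we conclude that
\begin{equation}\label{e22}
1-\frac{\gamma\lambda}{j^2}\le\frac\lambda\beta\int e^{-2t}F\,(\zeta+2\eta)\,dt.
\end{equation}
By \eqref{e20} and \eqref{e21}, the first term of $F$ contributes to this integral at most
\begin{equation}\label{e23}
\beta\int e^{-2t}(\bar\rho-1)\,t(1+2t)\,dt=\beta\Big(\frac{S_2}4+\frac{S_3}2\Big).
\end{equation}

To estimate the second term of $F$, put $g=(1-e^{-nt})^{-2/n}\ge1$. By \eqref{e18}, $|f'-1|\le g-1$. Since $n\ge4$,
\begin{equation}\label{e24}
te^{-2t}\rho\le te^{-2t}g^2\le\frac t{2\sinh2t}\le\frac14.
\end{equation}
We have $\rho-1=2\,\mathrm{Re}(f'-1)+|f'-1|^2$, and the first summand has mean square $2(\bar\rho-1)$. Therefore
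\begin{equation*}
\overline{\tilde\rho^2}\le\overline{(\rho-1)^2}\le(\sqrt2+g-1)^2(\bar\rho-1)\le2g^2(\bar\rho-1).
\end{equation*}
Thus $te^{-2t}\,\overline{\tilde\rho^2}\le\frac12(\bar\rho-1)$, and by \eqref{e20},
\begin{equation}\label{e25}
\int te^{-2t}\,\overline{\tilde\rho^2}\,dt\le\frac{(n+1)S_1}{4n},\qquad\int t^3e^{-4t}\,\overline{\tilde\rho^2}\,dt\le\frac{S_3}8.
\end{equation}

Let $H=\int t^{-1}\,\overline{\tilde v^2}\,dt$. The angular frequencies of $\tilde v$ are non-zero multiples of $n$. Furthermore $\int(y'^2+n^2y^2)\,dt\ge2n\int t^{-1}y^2dt$ for $y\in H_0^1(0,\infty)$, because $te^{-nt}$ is a positive solution of $-y''+n^2y=2ny/t$. So $H$ is finite. Testing the equation for $v$ with $\tilde v$, and using \eqref{e21}, \eqref{e24} and \eqref{e25}, we obtain
\begin{align*}
2nH\le\int\overline{\tilde v_t^2+\tilde v_\vartheta^2}\,dt&=\lambda\int e^{-2t}\big(\bar v\,\overline{\tilde\rho\tilde v}+\overline{\rho\tilde v^2}\big)dt\\
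&\le j^2\Big(\beta\Big(\frac{HS_3}8\Big)^{1/2}+\frac H4\Big).
\end{align*}
Hence $H^{1/2}\le\theta\beta(S_3/8)^{1/2}$. By Cauchy--Schwarz and \eqref{e25},
\begin{equation}\label{e26}
\int e^{-2t}\,\big|\overline{\tilde\rho\tilde v}\big|\,(e^t+2t)\,dt\le\theta\beta\bigg(\Big(\frac{(n+1)S_1S_3}{32n}\Big)^{1/2}+\frac{S_3}4\bigg).
\end{equation}
Now \eqref{e22}, \eqref{e23}, \eqref{e26} and $\lambda\le j^2$ give $1-\gamma\lambda/j^2\le X$.
\end{proof}

\noindent{\it Proof of Theorem \textup{\ref{the3}}.}
Let $s_n$ and $X_n$ be the values of $S_1$ and $X$ for $P_n$. In our normalisation $P_n$ has circumradius $r_n=\int_0^1(1-x^n)^{-2/n}dx$ and area $\frac n2r_n^2\sin(2\pi/n)$. The beta integral and the reflection formula give
\begin{equation*}
1+s_n=\frac{\Gamma(1+1/n)^2\,\Gamma(1-2/n)}{\Gamma(1-1/n)^2\,\Gamma(1+2/n)},
\end{equation*}
so that
\begin{equation}\label{e27}
s_4=0.0942\ldots,\quad s_5=0.0439\ldots,\quad s_6=0.0242\ldots,\quad s_7=0.0149\ldots.
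\end{equation}
By \eqref{e18}, $a_k(n+1)\le\frac n{n+1}a_k(n)$. Also $\frac{nk+1}{(n+1)k+1}\le\frac{n+1}{n+2}$ for $k\ge1$. Hence $s_{n+1}\le\frac{n^2}{(n+1)(n+2)}s_n$, that is,
\begin{equation}\label{e28}
s_n-s_{n+1}\ge\frac{3n+2}{n+2}\cdot\frac{s_n}{n+1}.
\end{equation}

(i) By \eqref{e1}, \eqref{e19} and \eqref{e27},
\begin{equation*}
E(P_3)<E(P_4)<0.41<\frac{E(B_2)}{1+s_5}\le E(P_5).
\end{equation*}
For $n\ge5$ it suffices, by Lemma \ref{lem4}, to prove that
\begin{equation}\label{e29}
(1+s_n)X_n<s_n-s_{n+1}.
\end{equation}
If $n\ge7$, then $\theta<0.47$ and $s_n<0.015$. Since $S_p\le(n+1)^{1-p}S_1$,
\begin{equation*}
(1+s_n)X_n\le1.015\,j^2\Big(\frac14+\frac{2.47}{32}+\frac{0.47}{\sqrt{28}}\Big)\frac{s_n}{n+1}<\frac52\cdot\frac{s_n}{n+1}.
\end{equation*}
As $(3n+2)/(n+2)\ge23/9>5/2$, \eqref{e28} gives \eqref{e29}.

For $n=5,6$ we separate the term $k=1$, for which $a_1=2/n$:
\begin{equation*}
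S_p\le\frac4{n^2(n+1)^p}+\frac1{(2n+1)^{p-1}}\Big(s_n-\frac4{n^2(n+1)}\Big).
\end{equation*}
Together with \eqref{e27} this gives the following bounds, which prove \eqref{e29} in both cases.
\begin{center}
\begin{tabular}{c|cccc|cc}
$n$&$\theta<$&$S_2<$&$S_3<$&$X_n<$&$(1+s_n)X_n<$&$s_n-s_{n+1}>$\\\hline
$5$&$0.68$&$0.0061$&$0.00089$&$0.0171$&$0.0179$&$0.0196$\\
$6$&$0.55$&$0.0030$&$0.00038$&$0.0076$&$0.0078$&$0.0092$
\end{tabular}
\end{center}

(ii) For $n\ge4$ we have $\theta<0.89$ and $S_p\le5^{1-p}S_1$. Hence
\begin{equation*}
X\le j^2\bigg(\frac1{20}+\frac{2.89}{100}+\frac{0.89}5\Big(\frac5{128}\Big)^{1/2}\bigg)S_1\le\frac23S_1.
\end{equation*}
By \eqref{e18}, \eqref{e27} and \eqref{e28}, $S_1\le s_n\le s_4<0.1$. Lemma \ref{lem4} now gives
\begin{equation*}
\frac{E(B_2)}{E(\Omega)}\ge(1+S_1)\Big(1-\frac23S_1\Big)\ge1+\frac{S_1}4.
\end{equation*}
Finally, $S_1=0$ only if $f(z)=z$, that is, only if $\Omega$ is a disc.
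\hspace*{\fill}$\square$

\end{document}
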